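\documentclass[11pt,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T5]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,booktabs,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathscr A}
\newcommand{\Pp}{\mathscr P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{\bf Dickson invariants and counterexamples to Singer's conjecture
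for the algebraic transfer at every odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_q$ be an elementary abelian $p$-group of rank $q$, and let $\A$ be the
mod-$p$ Steenrod algebra. Singer's algebraic transfer sends the
$GL(q,\Fp)$-coinvariants of the primitives in $H_*(BV_q;\Fp)$ to
$\Ext_\A^{q,*}(\Fp,\Fp)$. Singer's conjecture that it is injective was recently
disproved at $p=2$ by a machine calculation in rank six. We disprove it at
every odd prime, without a computer. The transfer has a nonzero kernel in every
rank $q\ge9$ when $p=3$, and in every rank $q\ge p+5$ when $p\ge5$. Beyond the
first of these ranks the kernel is infinite-dimensional.

The counterexamples come from a single formula. We identify the part of
$\Fp\otimes_\A H^*(BV_q;\Fp)$ of exterior degree two with the indecomposables of
a module over the rank-two Dickson algebra. In that module we correct
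$(x_1\cdots x_q)^{p-1}$, multiplied by a power of a Dickson invariant, to a
nonzero invariant class. The construction works whenever the base-$p$ digits of
the exponent follow a simple pattern, and the corresponding summand of the Adams
$E_2$-term is then zero.
\end{abstract}

\noindent\textit{Keywords:} Steenrod algebra; Peterson hit problem; Singer
algebraic transfer; odd primes; Dickson invariants; modular representations.

\noindent\textit{2020 MSC:} 55S10, 55T15, 55S05, 13A50, 20C20.

\section{Introduction}\label{s1}

The cohomology of the mod-$p$ Steenrod algebra $\A$ is the $E_2$-term of the
Adams spectral sequence for the sphere. Singer \cite{Singer} proposed to study
it through the modular representations of general linear groups. The link
between the two subjects is his algebraic transfer, and the basic question is
how much information the transfer loses.

We recall the setting at an odd prime. Put $V_q=(\mathbb Z/p)^q$ and
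$GL(q)=GL(q,\Fp)$, and write
\[
\Omega_q=H^*(BV_q;\Fp)=\Lambda(e_1,\dots,e_q)\otimes\Fp[x_1,\dots,x_q],
\qquad \deg e_i=1,\quad x_i=\beta e_i .
\]
Let $\Omega_q^k$ be the part of exterior degree $k$; we call its elements
$k$-forms. The hit problem asks for the quotient
$Q\Omega_q=\Fp\otimes_\A\Omega_q$. Reduced powers preserve exterior degree and
the Bockstein lowers it by one, so $Q\Omega_q=\bigoplus_kQ\Omega_q^k$ as a
$GL(q)$-module. The dual of $Q\Omega_q$ is the space
$\mathcal P_\A H_*(BV_q;\Fp)$ of homology classes killed by the augmentation
ideal $\A^+$.

The class $e_1/x_1$ defines an extension of $\A$-modules
\begin{equation}\label{eq:ext}
0\longrightarrow\Omega_1\longrightarrow\Omega_1\oplus\Fp\cdot e_1/x_1
\longrightarrow\Sigma^{-1}\Fp\longrightarrow0 .
\end{equation}
Yoneda composition with the $q$-th tensor power of its class gives the transfer
\[
Tr_q:\ \TT_{q,n}:=\bigl(\Fp\otimes_{GL(q)}\mathcal P_\A H_*(BV_q;\Fp)\bigr)_n
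\longrightarrow\Ext_\A^{q,q+n}(\Fp,\Fp).
\]
Its domain is dual to the invariant space $[(Q\Omega_q)_n]^{GL(q)}$, and it
takes cross products to products; see Singer \cite{Singer} for $p=2$ and
Crossley \cite{Crossley} for odd $p$. Singer stated the following conjecture at
$p=2$. It makes sense, word for word, at every prime.

\begin{conj}\label{conj}
For each $q$, the kernel of $Tr_q$ is zero.
\end{conj}

At $p=2$ the conjecture holds for $q\le2$ by Singer \cite{Singer} and for $q=3$
by Boardman \cite{Boardman}. The verification for $q=4$ is summarized by
Ph\'uc in \cite{Phuc2}. Sum \cite{Sum} proposed a counterexample in rank five,
which Ph\'uc reports to be incorrect \cite{Phuc1,Phuc2}. Ph\'uc \cite{Phuc1}
disproved the conjecture by computing that $\TT_{6,36}$ has dimension two while
the target has dimension one, and he found a second counterexample in
$\TT_{6,40}$ \cite{Phuc2}. Both examples rest on large machine eliminations. At
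odd primes Crossley \cite{Crossley} proved injectivity for $q\le2$, and rank
three is considered in \cite{Phuc3}. We know of no earlier counterexample at an
odd prime, and of no established counterexample at any prime that avoids a
computer.

Our main result settles the conjecture at all odd primes.

\begin{thm}\label{main}
Let $p$ be an odd prime. Put $q_0=9$ if $p=3$, and $q_0=p+5$ if $p\ge5$. Then
$Tr_q$ has a nonzero kernel for every $q\ge q_0$. For every $q>q_0$ the kernel
is nonzero in infinitely many degrees.
\end{thm}

Together with Ph\'uc's calculation \cite{Phuc1}, this gives the following.

\begin{corl}
There is no prime at which Conjecture~\ref{conj} holds.
\end{corl}

From now on $p$ is odd. Theorem~\ref{main} is deduced from an explicit infinite
family of invariants. Call a positive integer $j$ \emph{crested} if
$(p-1)\nmid j$ and its base-$p$ expansion $j=j_0+j_1p+\dots+j_hp^h$ satisfies
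\begin{equation}\label{eq:digits}
h\ge1,\qquad 1\le j_0\le j_1\le\dots\le j_{h-1},\qquad 1\le j_h<j_{h-1}.
\end{equation}
For example, $2p^h-1$ is crested for all $h\ge1$, and $p+2$ is crested for all
$p\ge3$. Given a crested $j$, define $\rho,q,w,n$ by
\begin{equation}\label{eq:param}
\begin{gathered}
1\le\rho\le p-2,\qquad \rho\equiv-j\pmod{p-1},\qquad q(p-1)=pj+p-1+\rho,\\
w=q-1+pj,\qquad n=2(p-1)w-2 .
\end{gathered}
\end{equation}
Then $q>j$, and $w\equiv-\rho\not\equiv0\pmod p$. The choice $j=p+2$ gives
$q=q_0$. Table~\ref{tab} lists some values.

\begin{thm}\label{inv}
For every crested $j$, with $q$ and $n$ as in \eqref{eq:param},
\[
[(Q\Omega^2_q)_n]^{GL(q)}\ne0 .
\]
\end{thm}

\begin{prop}\label{zero}
For the same $q$ and $n$, the transfer vanishes on the summand of $\TT_{q,n}$
dual to $[(Q\Omega^2_q)_n]^{GL(q)}$.
\end{prop}

\begin{table}[ht]
\centering
\caption{Some ranks $q$ and degrees $n$ in which the transfer has a kernel.}
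\label{tab}
\medskip
\begin{tabular}{cccccc}
\toprule
$p$ & $j$ & $\rho$ & $q$ & $w$ & $n$\\
\midrule
$3$ & $5$ & $1$ & $9$ & $23$ & $90$\\
$3$ & $17$ & $1$ & $27$ & $77$ & $306$\\
$5$ & $7$ & $1$ & $10$ & $44$ & $350$\\
$5$ & $9$ & $3$ & $13$ & $57$ & $454$\\
$7$ & $9$ & $3$ & $12$ & $74$ & $886$\\
$p\ge5$ & $p+2$ & $p-4$ & $p+5$ & $p^2+3p+4$ & $2(p-1)(p^2+3p+4)-2$\\
\bottomrule
\end{tabular}
\end{table}

In the first line of the table the ambient space of two-forms already has
dimension $\binom92\binom{52}8>2.7\cdot10^{10}$. We do not compute $Q\Omega_q$.
We produce one invariant class, and one linear functional that detects it.

To pass to higher ranks we use the class $\bar h_K\in\TT_{1,*}$ dual to
$e_1x_1^{(p-1)p^K-1}$.

\begin{prop}\label{prod}
Let $q\ge1$ and $n>0$ be arbitrary, and let $z\in\TT_{q,n}$ be nonzero. Then
$z\times\bar h_K\in\TT_{q+1,*}$ is nonzero for all sufficiently large $K$.
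\end{prop}

Theorem~\ref{inv} and Proposition~\ref{zero}, with $j=p+2$, give a nonzero
element of $\ker Tr_{q_0}$. Since the transfer is multiplicative, repeated use
of Proposition~\ref{prod} then proves Theorem~\ref{main}.

Several of our tools are due to others. The use of the conjugation $\chi$ to
show that an element is hit is Wood's \cite{Wood}. Our description of two-forms
modulo the Milnor operations is close to the work of Strickland
\cite{Strickland} and Powell \cite{Powell} on the $BP\langle n\rangle$-cohomology
of $BV_q$; we prove directly what we need. Proposition~\ref{zero} relies on
Miller's localization theorem \cite{Miller1,Miller2}. The proof of
Proposition~\ref{prod} uses residues in the manner of Adams, Gunawardena and
Miller \cite{AGM}, together with Lannes' functor $T$ \cite{Lannes}. At $p=2$,
adjoining a variable with a very large exponent is familiar from Crabb--Hubbuck
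\cite{CH} and Nam \cite{Nam}.

We close the introduction by stating what is not proved here.

\begin{rem}
We do not claim that $q_0$ is the smallest rank of a counterexample, and we say
nothing about the ranks $3\le q<q_0$. Condition \eqref{eq:digits} requires two
distinct nonzero digits. Our construction therefore has no counterpart at $p=2$,
and it does not decide the case $p=2$, $q=5$.
\end{rem}

Section~\ref{s2} translates the hit problem for two-forms into a problem over
the Dickson algebra. Section~\ref{s3} contains the three calculations that use
the digits of $j$. Section~\ref{s4} proves Theorem~\ref{inv} and
Proposition~\ref{zero}. Section~\ref{s5} proves Proposition~\ref{prod}.

\section{Preliminaries on reduced powers, Dickson invariants, and two-forms}
\label{s2}

Let $\Pp\subset\A$ be the algebra of reduced powers, and let $P=\sum_iP^i$ be
the total power. In Sections~\ref{s2}--\ref{s4}, an element of a $\Pp$-module
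$M$ is called \emph{hit} if it lies in $\Pp^+M=\sum_{i>0}P^iM$. We write $|f|$
for the polynomial degree, in which linear forms have degree one. Thus $P^i$
raises $|f|$ by $i(p-1)$. We often use the congruence
$\binom{pk}k=p\binom{pk-1}{k-1}\equiv0\pmod p$, valid for $k>0$.

\begin{lem}\label{chi}
\textup{(a)} For any bilinear pairing of $\Pp$-modules satisfying the Cartan
formula, $f\cdot\chi(P^l)f'-P^l(f)\cdot f'$ is hit.

\textup{(b)} In $\Fp[y^{\pm1}]$, with $|y|=1$, one has
$\chi(P^l)y^a=(-1)^l\binom{a+pl}{l}y^{a+l(p-1)}$ for all $a\in\mathbb Z$.
\end{lem}

\begin{proof}
Part (a) follows from
$\sum_{i=0}^lP^i\bigl(f\cdot\chi(P^{l-i})f'\bigr)=P^l(f)\cdot f'$. For (b), the
operation $\chi(P)=P^{-1}$ substitutes for $y$ the series $\zeta$ determined by
$y=\zeta+\zeta^p$. Since $dy=d\zeta$, the required coefficient is
\[
\Res\frac{\zeta^a\,dy}{y^{a+l(p-1)+1}}
=\Res\frac{d\zeta}{\zeta^{l(p-1)+1}(1+\zeta^{p-1})^{a+l(p-1)+1}}
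=\binom{-a-l(p-1)-1}{l}=(-1)^l\binom{a+pl}l .\qedhere
\]
\end{proof}

\subsection{Modules over the Dickson algebra}

Put $B=\Fp[s,t]$ and $\Gamma=\Fp s+\Fp t$. The Dickson invariants
\cite{Dickson} are defined by
\[
\prod_{\gamma\in\Gamma}(T-\gamma)=T^{p^2}-c_1T^p+c_0T .
\]
They generate a $\Pp$-stable polynomial ring $D=\Fp[c_0,c_1]$. Set
\[
u=s^{p-1},\qquad u'=(t^p-s^{p-1}t)^{p-1},\qquad \omega=(st^p-s^pt)^{-1}.
\]
Then $c_1=u^p+u'$ and $c_0=uu'$. The ring $D'=D[u]=\Fp[u,u']$ and its ideals
$u^rD'$ are $\Pp$-stable. We have
$P(\omega)=\omega\prod(1+\gamma^{p-1})^{-1}$, where $\gamma$ runs over one
nonzero element of each line of $\Gamma$. Hence $D\omega$ is $\Pp$-stable and
$P^1\omega=0$. We write $M\omega$ for $M\otimes_DD\omega$. All tensor and
symmetric powers of $D$-modules are taken over $D$, and $\Pp$ acts on them by
the Cartan formula.

Let $\OO$ be the $D$-subalgebra of $\Map(\Gamma^q,B)$ generated by the
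coordinate functions $x_1,\dots,x_q$. The algebra $\Pp$ acts on the values of a
function, so $P(x_i)=x_i+x_i^p$. The group $GL(q)$ acts $D$-linearly by
substitution in the $x_i$, and the two actions commute. Since $|\Gamma|=p^2$,
\[
\OO=D[x_1,\dots,x_q]\big/\bigl(x_i^{p^2}-c_1x_i^p+c_0x_i\bigr)_{1\le i\le q}.
\]
When $q=1$, the elements $x=x_1$ and $X=x_1^p$ span a free $D$-module $\EE$ of
rank two, with
\[
P(x)=x+X,\qquad P(X)=X+c_1X-c_0x .
\]
A bar denotes reduction modulo $c_0$, and $c$ denotes the image of $c_1$. The
map $s\mapsto0$ embeds $\bar D=\Fp[c]$ in $\Fp[t]$, with $c\mapsto t^{p(p-1)}$.
So, modulo $c_0$,
\begin{equation}\label{eq:action}
P(x)=x+X,\quad P(X)=(1+c)X,\quad P(c)=(1+c)^{p-1}c,\quad
P(\omega)=(1+c)^{-1}\omega .
\end{equation}

\begin{lem}\label{c0}
Let $M$ be $\EE^{\otimes r}\omega$ or $u^rD'\omega$, and suppose that
$m\not\equiv-2\pmod p$. Then every element of $c_0M$ of polynomial degree $m$
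is hit in $M$.
\end{lem}

\begin{proof}
The Milnor operation $\Delta=P^pP^1-P^1P^p$ is a derivation that sends each
linear form $y$ to $y^{p^2}$. It agrees on $s$, $t$ and $x$ with the derivation
$f\mapsto c_1P^1f-|f|\,c_0f$, so the two agree on $M$. Applying $P^1$ to
$\gamma^{p^2}=c_1\gamma^p-c_0\gamma$, for $\gamma=s,t$, gives $P^1c_1=c_0$.
Therefore
\[
P^1(c_1f)-\Delta f=(|f|+1)\,c_0f .
\]
If $|c_0f|=m$, then $|f|+1=m+2-p^2$ is prime to $p$.
\end{proof}

\subsection{Two-forms modulo the Milnor operations}

Put $S=\Fp[x_1,\dots,x_q]$ and $[y,y']=yy'^p-y^py'$. Define an $S$-linear map
\[
\theta:\Omega_q^2\longrightarrow\OO\omega,\qquad
\theta(e_ae_b)=[x_a,x_b]\,\omega .
\]
A point of $\Gamma^q$ is the same thing as a linear map $\Fp^2\to V_q$. The
value of $\theta(\eta)$ at this point is the coefficient of $e_se_t$ in the
pullback of $\eta$. Hence $\theta$ preserves polynomial degree and commutes with
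$\Pp$ and $GL(q)$. Restriction to the points $(v_1s,\dots,v_qs)$, for
$v\in V_q$, gives a second equivariant map
\[
\pi:\OO\omega\longrightarrow\Map(V_q,B\omega)=\Map(V_q,\Fp)\otimes B\omega .
\]
On the last module $GL(q)$ acts through the first factor and $\Pp$ through the
second. Put $\II=\ker\pi$. Let $Q_k$ denote the Milnor operations. They are
$S$-linear, and $Q_ke_i=x_i^{p^k}$.

\begin{prop}\label{model}
One has $\ker\theta=\sum_{k\ge0}Q_k\Omega_q^3$ and
$\operatorname{im}\theta=\II$. Consequently $\theta$ induces an isomorphism of
$GL(q)$-modules
\[
Q\Omega_q^2\cong\II/\Pp^+\II ,
\]
under which cohomological degree $2m+2$ corresponds to polynomial degree $m$.
\end{prop}

\begin{proof}
Three-forms pull back to zero on $\Fp^2$, so $Q_k\Omega^3_q\subset\ker\theta$.
For the converse, let $I=\{a<b\}$ and $l\notin I$. Let $Y_{I,l}$ be the
$\Fp$-span of the $x_i$ with $i\in I$ and $i<l$. The polynomial
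$\psi(T)=\prod_{y\in Y_{I,l}}(T-y)$ is additive, say
$\psi(T)=\sum_kf_kT^{p^k}$, and
\[
\sum_kQ_k(f_k\,e_le_ae_b)=\psi(x_l)e_ae_b-\psi(x_a)e_le_b+\psi(x_b)e_le_a .
\]
Each of the last two terms either vanishes or has index sum less than $a+b$. We
may therefore reduce any $\eta=\sum f_Ie_I$ modulo $\sum Q_k\Omega_q^3$, working
downwards through the index sums, until
\[
\deg_{x_l}f_I<|Y_{I,l}|\qquad\text{for all }I\text{ and all }l\notin I .
\]
Suppose that such an $\eta$ is nonzero and lies in $\ker\theta$. Choose
$I=\{a<b\}$ with $f_I\ne0$ and with $a+b$ maximal. Consider the planes with
coordinates $x_a,x_b$ on which each remaining $x_l$ equals some element of
$Y_{I,l}$. On these planes $e_{a'}e_{b'}$, with $a'<b'$, vanishes unless
$a'\ge a$ and $b'\ge b$. So $f_I$ vanishes on all of them. The degree bounds
force $f_I=0$, a contradiction. This determines $\ker\theta$.

Let $\mathfrak a\subset\OO$ be the ideal generated by the $[x_a,x_b]$. In $\OO$
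we have
\[
c_0[x_a,x_b]=[x_a,x_b]^p,\qquad c_1[x_a,x_b]=x_ax_b^{p^2}-x_a^{p^2}x_b ,
\]
and both right-hand sides are multiples of $[x_a,x_b]$ in $S$. Thus
$\operatorname{im}\theta=\mathfrak a\omega$, and this is contained in $\II$.
Using the generators of $\mathfrak a$ and the defining relations of $\OO$, we
see that $\OO/\mathfrak a$ is spanned over $D$ by $1$ and the elements
$y\,x_l^{i(p-1)}$, $0\le i\le p$. Here $y\neq1$ is a monomial with all exponents
less than $p$, and $x_l$ is its first variable. The map $\pi$ sends
$y\,x_l^{i(p-1)}\omega$ to $y\otimes s^{|y|}u^i\omega$. Monomials with exponents
less than $p$ are linearly independent as functions on $V_q$. Also
$1,u,\dots,u^p$ are linearly independent over $D$, because $u$ has $p+1$
distinct conjugates under $GL(2)$. Hence $\mathfrak a\omega=\II$.

Finally, $Q\Omega_q^2=\Omega_q^2/(\beta\Omega_q^3+\Pp^+\Omega^2_q)$, and
$\beta\Omega_q^3\subset\ker\theta\subset\A^+\Omega_q$.
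\end{proof}

\section{Auxiliary computations over the Dickson algebra}\label{s3}

Throughout this section and the next, $j$ is crested and $\rho,q,w,n$ are as in
\eqref{eq:param}. Put
\[
d=q(p-1),\qquad m=(p-1)w-2,\qquad \tau=(x_1\cdots x_q)^{p-1}.
\]
Then $n=2m+2$, the element $\tau c_1^j\omega\in\OO\omega$ has polynomial degree
$m$, and $m\not\equiv-2\pmod p$.

We shall turn $\tau c_1^j\omega$ into an invariant class of $\II/\Pp^+\II$.
Proposition~\ref{A} is used to move it into $\II$, Proposition~\ref{B} to make
it invariant, and Proposition~\ref{C} to show that it is nonzero.

\begin{prop}\label{A}
Every element of $u^qD'\omega$ of polynomial degree $m$ is hit in $u^qD'\omega$.
\end{prop}

\begin{proof}
A basis in this degree consists of the elements $u^{q+pi}u'^{\,j-i}\omega$, for
$0\le i\le j$. Those with $0<i<j$ are hit by Lemma~\ref{c0}. The one with $i=j$
is hit because $P^1(u^w\omega)=-w\,u^{q+pj}\omega$. Modulo $u$, both $u'$ and
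$\omega$ transform as $c$ and $\omega$ do in \eqref{eq:action}. Therefore
\[
P^p(u^qu'^{\,j-1}\omega)\equiv\bigl((j-1)(p-1)-1\bigr)u^qu'^{\,j}\omega
=-j\,u^qu'^{\,j}\omega\pmod{u^{q+1}D'\omega}.
\]
Since $j_0\neq0$, the element with $i=0$ is hit as well.
\end{proof}

\begin{prop}\label{B}
The element $X\otimes x^{\otimes(d-p)}\,c_1^j\omega$ is hit in
$\EE^{\otimes(d-p+1)}\omega$.
\end{prop}

\begin{proof}
The element has polynomial degree $m$, so by Lemma~\ref{c0} we may work modulo
$c_0$. Write
\[
b=j_h,\qquad j'=j-bp^h,\qquad l=bp^{h+1},\qquad r=pj'+\rho+1 .
\]
Then $d-p+1=r+(l-1)$. The module $M=\bar\EE^{\otimes r}\omega$ has a basis of
elements $\alpha c^i\omega$, where $\alpha$ is a word of length $r$ in $x$ and
$X$. If $\alpha$ contains $\nu$ letters $X$, call $\nu+pi$ the \emph{depth} of
$\alpha c^i\omega$. Let $M_\delta$ be the span of the basis elements of depth
$\delta$. The operation $P^a$ raises depth by $a$. We claim that
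\begin{equation}\label{eq:bij}
\chi(P^l):M_{pj'+1}\longrightarrow M_{pj+1}\quad\text{is bijective.}
\end{equation}

Because $r\le pj'+p-1$, every word with $\nu\equiv1\pmod p$ has
$\nu=p(j'-i)+1$ for some $0\le i\le j'$. So both spaces in \eqref{eq:bij} have
bases indexed by the same set of words. By \eqref{eq:action},
\[
P(\alpha c^i\omega)=(1+c)^N\alpha c^i\omega
+(\text{terms with more letters }X),\qquad N=\nu+i(p-1)-1 .
\]
Modulo terms with more letters $X$, the algebra $\Pp$ thus acts on
$\alpha c^i\omega$ as it does on $y^{pN}\in\Fp[y^{\pm1}]$, with
$c=y^{p(p-1)}$. Hence the matrix of \eqref{eq:bij} is triangular. By
Lemma~\ref{chi}(b) its diagonal entries are, up to sign,
\[
\binom{pN+pl}{l}\equiv\binom{N+bp^{h+1}}{bp^h}\pmod p,
\qquad N=pj'-i,\quad 0\le i\le j'.
\]
We have $N<p^{h+1}$. Since $j_{h-1}\ge b+1$, we also have
\[
N\ge(p-1)j'\ge(p-1)(b+1)p^{h-1}\ge bp^h .
\]
So the digit of $N$ at $p^h$ is at least $b$. By Lucas' theorem every diagonal
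entry is nonzero, which proves \eqref{eq:bij}.

It follows that $X\otimes x^{\otimes(r-1)}c^j\omega=\chi(P^l)f$ for some
$f\in M$. By Lemma~\ref{chi}(a), the element $\chi(P^l)f\otimes x^{\otimes(l-1)}$
is congruent modulo hit elements to $f\otimes P^l(x^{\otimes(l-1)})$. The latter
is zero.
\end{proof}

\begin{prop}\label{C}
Put $d_0=pj+p-1$. The element $x^{d_0}c^j\omega$ is not hit in
$(\Sym^{d_0}\bar\EE)\,\omega$.
\end{prop}

\begin{proof}
Put $J=(p-1)j$. For $0\le l\le j$, consider the rational numbers
\[
\kappa_l=\binom{-J}{l}\Big/\binom jl
=(-1)^l\binom{pj-1}{j}\Big/\binom{pj-1}{j-l}.
\]
We first show that they lie in $\mathbb Z_{(p)}$. By Kummer's theorem, the
$p$-adic valuation of $\binom{pj-1}i$ is the number of borrows in the
subtraction of $i$ from $pj-1$. Starting from position $0$, the digits of $pj-1$
are
\[
p-1,\ j_0-1,\ j_1,\ \dots,\ j_h .
\]
Let $0\le i\le j$. There is no borrow at position $0$. The digit of $i$ at
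position $h$ is at most $j_h<j_{h-1}$, so there is no borrow at position $h$ or
above. Thus there are at most $h-1$ borrows. For $i=j$ there is a borrow at each
of the positions $1,\dots,h-1$, since $j_0\le\dots\le j_{h-1}$. The valuation is
therefore maximal at $i=j$, as required.

Define a linear functional $\phi$ on $(\Sym^{d_0}\bar\EE)\omega$ by
\[
\phi\bigl(x^{d_0-pl}X^{pl}c^{\,j-l}\omega\bigr)=\kappa_l\bmod p
\qquad(0\le l\le j),
\]
and by zero on all other monomials. Then $\phi(x^{d_0}c^j\omega)=1$. It remains
to prove that $\phi(Pf)=0$ for every monomial $f=x^{d_0-\nu}X^\nu c^i\omega$
with $\nu+pi<pj$.

Write $\nu=pl+\nu_0$ with $0\le\nu_0<p$. By \eqref{eq:action},
\[
Pf=(x^p+X^p)^{j-l}(x+X)^{p-1-\nu_0}X^\nu(1+c)^{\nu+i(p-1)-1}c^i\omega .
\]
If $\nu_0>0$, no exponent of $X$ in this expression is divisible by $p$, and
$\phi(Pf)=0$. Suppose that $\nu_0=0$, and put $k=j-l-i>0$. Only the term
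$x^{p-1}$ of $(x+X)^{p-1}$ contributes. We use the identity
$\binom{j-l}a\kappa_{l+a}=\kappa_l\binom{-J-l}a$ in $\mathbb Z_{(p)}$, followed
by Vandermonde's identity, to obtain
\begin{align*}
\phi(Pf)&=\sum_{a=0}^k\binom{j-l}{a}\binom{pl+i(p-1)-1}{k-a}\kappa_{l+a}
=\kappa_l\sum_{a=0}^k\binom{-J-l}{a}\binom{pl+i(p-1)-1}{k-a}\\
&=\kappa_l\binom{-(p-1)k-1}{k}=(-1)^k\kappa_l\binom{pk}k\equiv0\pmod p .
\qedhere
\end{align*}
\end{proof}

\section{Proof of the counterexamples}\label{s4}

We first show that $\tau c_1^j\omega$ is not hit in $\OO\omega$. We then correct
it by hit elements to an invariant class of $\II/\Pp^+\II$. Finally, we show
that the relevant summand of $\Ext_\A$ is zero.

\subsection{Detection by the trivial composition factors}

Write $X_i=x_i^p\in\OO$. Let $F_a\OO$ be the $D$-span of the products of at most
$a$ of the elements $x_i$ and $X_i$. This filtration is stable under $\Pp$ and
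$GL(q)$. The monomials in the $x_i,X_i$ with all exponents less than $p$ form a
$D$-basis of $\OO$. Since $x_i^p=X_i$ and $X_i^p=c_1X_i-c_0x_i$ lie in $F_1\OO$,
we obtain
\[
\gr_a\OO=D\otimes R_a,\qquad
R=\bigoplus_aR_a=\Fp[x_1,\dots,x_q,X_1,\dots,X_q]/(x_i^p,X_i^p)_{1\le i\le q}.
\]
Here $R_a$ is spanned by the monomials with $a$ factors.

\begin{lem}\label{triv}
If $a\notin\{0,d,2d\}$, the $GL(q)$-module $R_a$ has no trivial composition
factor.
\end{lem}

\begin{proof}
We use two theorems of Steinberg \cite{Steinberg} on the simple modules
$L(\lambda)$ of the algebraic group $GL_q$. Call $\lambda$ restricted if
$\lambda_i-\lambda_{i+1}<p$ for $1\le i<q$. First, if $\lambda$ is restricted,
then $L(\lambda)$ remains simple on $SL(q,\Fp)$. It is therefore trivial on
$GL(q)$ only when $\lambda=(k,\dots,k)$ with $(p-1)\mid k$. Second, if $\lambda$
is restricted and $\lambda'$ is dominant, then $L(\lambda+p\lambda')$ is the
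tensor product of $L(\lambda)$ with the Frobenius twist of $L(\lambda')$.

The space $R_a$ is a polynomial representation of $GL_q$ of degree $a$, and all
entries of its weights lie in $[0,2p-2]$. Let $L(\lambda)$ be one of its
composition factors. If $\lambda$ is restricted, the first theorem gives the
assertion for $L(\lambda)$.

Otherwise there is a unique $b<q$ with $\lambda_b-\lambda_{b+1}\ge p$. Then
$\lambda^0=\lambda-p(1^b)$ is a restricted partition with all entries at most
$p-2$. As a $GL(q)$-module, $L(\lambda)$ is isomorphic to
$L(\lambda^0)\otimes L(1^b)$. The weights of this tensor product have entries in
$[0,p-1]$, so all its composition factors have restricted highest weight. Its
degree lies strictly between $0$ and $q(p-1)$. Hence none of these factors is
trivial on $GL(q)$.
\end{proof}

\begin{prop}\label{nonhit}
The element $\tau c_1^j\omega$ is not hit in $\OO\omega$.
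\end{prop}

\begin{proof}
Choose a primitive idempotent $\epsilon\in\Fp[GL(q)]$ of augmentation $1$. It
commutes with $\Pp$, and it kills every finite-dimensional module without a
trivial composition factor. The space $R_{2d}$ has polynomial degree $q(p^2-1)$.
This exceeds $m+p+1=(p-1)(q+pj)$, because $q>j$. By Lemma~\ref{triv}, the
idempotent $\epsilon$ therefore maps every element of $\OO\omega$ of polynomial
degree at most $m$ into $(F_d\OO)\omega$.

The image of $\tau$ in $R_d$ is invariant, since $GL(q)$ acts on it by
$\det^{p-1}=1$. Thus, if $\tau c_1^j\omega$ were hit in $\OO\omega$, applying
$\epsilon$ would show that it is hit in $(\gr_d\OO)\omega$.

Now apply the following four maps in turn.
\begin{enumerate}
\item Reduce modulo $c_0$.
\item Project onto the part of degree $p-1$ in each pair $x_i,X_i$. This part is
$(\Sym^{p-1}\bar\EE)^{\otimes q}\omega$.
\item Apply $(\partial/\partial x_1)^\rho$ to the first tensor factor, with
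$X_1$ treated as a constant.
\item Multiply the factors together, sending each $x_i$ to $x$ and each $X_i$
to $X$.
\end{enumerate}
By \eqref{eq:action}, each of these maps commutes with $\Pp$. Their composite
takes values in $(\Sym^{d_0}\bar\EE)\omega$, because $d-\rho=d_0$. It sends
$\tau c_1^j\omega$ to $\frac{(p-1)!}{(p-1-\rho)!}\,x^{d_0}c^j\omega$, which is
not hit by Proposition~\ref{C}.
\end{proof}

\subsection{The invariant class}

\begin{proof}[Proof of Theorem~\ref{inv}]
The group $GL(q)$ is generated by the monomial matrices and the transvection $g$
that sends $x_1$ to $x_1+x_2$. The monomial matrices fix $\tau$, and
\[
(g-1)\tau=x_2^p\,\Pi,\qquad
\Pi=\frac{(x_1+x_2)^{p-1}-x_1^{p-1}}{x_2}\,(x_3\cdots x_q)^{p-1},\qquad
|\Pi|=d-p .
\]

Put $M=\EE^{\otimes(d-p+1)}\omega$ and
$\xi=X\otimes x^{\otimes(d-p)}c_1^j\omega\in M$. For each $i$, the rule
$x\mapsto x_i$, $X\mapsto x_i^p$ defines a map $\EE\to\OO$ that is linear over
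$D$ and $\Pp$. Write $\Pi$ as a linear combination of products of $d-p$
variables. For each such product, multiply together the map attached to $x_2$ and
the maps attached to its factors. The corresponding linear combination is a
$\Pp$-linear map
\[
\mu:M\longrightarrow\OO\omega,\qquad \mu(\xi)=(g-1)\tau c_1^j\omega .
\]
Likewise, the rule $x\mapsto s$, $X\mapsto s^p$ defines a $\Pp$-linear map
\[
\iota:M\longrightarrow u^{q-1}D'\omega,\qquad \iota(\xi)=u^qc_1^j\omega ;
\]
here we use $d-p+1=(q-1)(p-1)$. As $x_i^p$ and $x_i$ define the same function on
$V_q$, we have
\begin{equation}\label{eq:pimu}
\pi\mu(f)=\bigl((g-1)\tau\bigr)\otimes\iota(f)\qquad\text{for all }f\in M .
\end{equation}

Next write $\tau=\sigma_0+\sigma_1$, where
\[
\sigma_0=\prod_{i=1}^q(x_i^{p-1}-1)-(-1)^q .
\]
As a function on $V_q$, the polynomial $\sigma_0$ is constant away from the
origin, and so it is $GL(q)$-invariant. Both $\sigma_0$ and $\sigma_1$ are fixed
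by the monomial matrices. Both are linear combinations of the monomials
$x_I^{p-1}=\prod_{i\in I}x_i^{p-1}$ with $I\ne\emptyset$, and in $\sigma_1$ only
sets with $|I|\le q-1$ occur. For $l\in I$ we have
\[
\pi\bigl(x_I^{p-1}x_l^{a(p-1)}\omega\bigr)=x_I^{p-1}\otimes u^{|I|+a}\omega .
\]
Since $D'=D[u]$, the image of $\pi$ contains both $\sigma_0\otimes u^qD'\omega$
and $\sigma_1\otimes u^{q-1}D'\omega$.

By Propositions~\ref{A} and~\ref{B}, there are homogeneous elements
$b_i\in u^qD'\omega$ and $f_i\in M$ such that
\[
u^qc_1^j\omega=\sum_{i>0}P^ib_i,\qquad \xi=\sum_{i>0}P^if_i .
\]
Choose homogeneous $y_i,z_i\in\OO\omega$ with $\pi(y_i)=\sigma_0\otimes b_i$ and
$\pi(z_i)=\sigma_1\otimes\iota(f_i)$. Define
\begin{equation}\label{eq:zeta}
\zeta=\tau c_1^j\omega-\sum_{i>0}P^i(y_i+z_i).
\end{equation}
Then $\pi(\zeta)=(\tau-\sigma_0-\sigma_1)\otimes u^qc_1^j\omega=0$, so
$\zeta\in\II$. By Proposition~\ref{nonhit}, $\zeta$ is not hit even in
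$\OO\omega$. Its class in $\II/\Pp^+\II$ is therefore nonzero.

It remains to prove that this class is invariant. If $\gamma$ is a monomial
matrix, then $(\gamma-1)y_i$ and $(\gamma-1)z_i$ lie in $\ker\pi=\II$. Hence
$(\gamma-1)\zeta\in\Pp^+\II$. For the transvection we have
\[
(g-1)\zeta=\sum_{i>0}P^i\bigl(\mu(f_i)-(g-1)y_i-(g-1)z_i\bigr).
\]
By \eqref{eq:pimu}, the map $\pi$ sends the $i$-th bracket to
\[
\bigl((g-1)(\tau-\sigma_1)\bigr)\otimes\iota(f_i)
-\bigl((g-1)\sigma_0\bigr)\otimes b_i .
\]
This is zero, because $\tau-\sigma_1=\sigma_0$ is an invariant function. So
$(g-1)\zeta\in\Pp^+\II$ as well. By Proposition~\ref{model}, the class of
$\zeta$ is a nonzero element of $[(Q\Omega_q^2)_n]^{GL(q)}$.
\end{proof}

\subsection{Vanishing of the target}

Let $\Pp_*=\Fp[\xi_1,\xi_2,\dots]$ be the dual of $\Pp$. Let
$\QQ=\Fp[a_0,a_1,\dots]$ be the $\Pp_*$-comodule algebra with coaction
$a_k\mapsto\sum_i\xi_{k-i}^{p^i}\otimes a_i$, and let $\QQ^k$ be its part of
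degree $k$ in the $a_i$. Give $a_i$ and $\xi_i$ the \emph{weight}
$(p^i-1)/(p-1)$. A subscript on a cohomology group will denote its weight.

At an odd prime, $\A$ has a second grading by the number of Bocksteins. The part
of $\Ext_\A^{i,*}(\Fp,\Fp)$ with $k$ Bocksteins is $H^{i-k}(\Pp_*;\QQ^k)$, and
weight $v$ corresponds to internal degree $2(p-1)v+k$; see
\cite[Theorem 4.4.3]{Ravenel}. We also use Miller's theorem
\cite{Miller1,Miller2}:
\begin{equation}\label{eq:miller}
a_1^{-1}H^*(\Pp_*;\QQ/a_0)=\Fp[a_1^{\pm1}]\otimes\Lambda(h_{i,0}:i\ge1)
\otimes\Fp[b_{i,0}:i\ge1].
\end{equation}
Here $h_{i,0}\in H^1$ has the weight of $\xi_i$, the class $b_{i,0}$ lies in
$H^2$, and both have degree zero in the $a_k$.

\begin{lem}\label{a0}
If $p\nmid v$, then multiplication by $a_0$ is zero on $H^*(\Pp_*;\QQ)_v$.
\end{lem}

\begin{proof}
The cobar complex is the complex of functions on the nerve of a groupoid scheme.
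Its objects are the additive series $f=\sum_{i\ge0}a_iT^{p^i}$. Each series
$\xi=T+\sum_{i\ge1}\xi_iT^{p^i}$ is an arrow from $f$ to $f\circ\xi$. Note that
$a_0$ is constant along arrows.

Extend scalars to $\Fp[\varepsilon]/(\varepsilon^2)$ and put
$\lambda=1+\varepsilon a_0$. Conjugation by the series $\lambda T$ is an
endofunctor of the groupoid, given by
\[
f^\lambda=f-\varepsilon a_0(f-a_0T),\qquad
\xi^\lambda=\xi-\varepsilon a_0(\xi-T).
\]
It multiplies a cochain of weight $v$ by
$\lambda^{(p-1)v}=1-v\varepsilon a_0$. Put $\eta_f=T-\varepsilon(f-a_0T)$. Then
\[
f\circ\eta_f=f^\lambda,\qquad
\xi\circ\eta_{f\circ\xi}=\xi-\varepsilon(f\circ\xi-a_0T)=\eta_f\circ\xi^\lambda .
\]
So $\eta$ is a natural isomorphism from the identity to this endofunctor. The
two functors induce the same map on cohomology, which gives $va_0=0$ in weight
$v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zero}]
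The extension \eqref{eq:ext} is homogeneous for exterior degree, and $e_1/x_1$
has exterior degree one. So $Tr_q$ takes a primitive dual to two-forms into the
part of $\Ext_\A^{q,q+n}$ with $q-2$ Bocksteins. Since $q+n=2(p-1)w+(q-2)$, this
part is $H^2(\Pp_*;\QQ^{q-2})_w$. We show that it is zero.

As $p\nmid w$, Lemma~\ref{a0} and the long exact sequence for multiplication by
$a_0$ show that this group is a quotient of
$H^1(\Pp_*;(\QQ/a_0)^{q-1})_w$. For $k\ge q-1$ put
\[
G_k=H^1\bigl(\Pp_*;(\QQ/a_0)^k\bigr)_{k+pj}.
\]
We must prove that $G_{q-1}=0$.

The kernel of $a_1:G_k\to G_{k+1}$ is a quotient of the $H^0$ of
$(\QQ/(a_0,a_1))^{k+1}$ in weight $k+1+pj$. That comodule is zero in weights less
than $(p+1)(k+1)$. Since $j<q\le k+1$, the kernel vanishes. Hence $G_{q-1}$
embeds in the localization \eqref{eq:miller}. There the part of $H^1$ of degree
$q-1$ in the $a_k$ is spanned by the classes $a_1^{q-1}h_{i,0}$, whose weights
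are congruent to $q$ modulo $p$. But $w\equiv q-1\pmod p$. So $G_{q-1}=0$.
\end{proof}

\section{Residues and the transfer kernel in higher ranks}\label{s5}

In this section $q\ge1$ is arbitrary, and ``hit'' refers to the whole Steenrod
algebra. Put $V=V_{q+1}$ and $\Omega=\Omega_{q+1}$. For a line $\ell\subset V$,
let $\Omega(\ell)\subset\Omega$ be the cohomology of $V/\ell$. For a nonzero
linear form $y=\beta e_y$, put $\lambda_y=e_y/y$.

If $y$ is nonzero on $\ell$, then
$\Omega=\Omega(\ell)\otimes\Lambda(e_y)\otimes\Fp[y]$. Consider a fraction whose
numerator lies in $\Omega$ and whose denominator is a product of linear forms
that are nonzero on $\ell$. It can be expanded in descending powers of $y$, with
coefficients in $\Omega(\ell)$. Let $\Res_\ell$ be the coefficient of
$\lambda_y$ in this expansion.

If $y'$ is another form that is nonzero on $\ell$, then $\Res_\ell(y'^k)=0$ for
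all $k$, while $\Res_\ell(e_{y'}y'^k)$ is $1$ for $k=-1$ and $0$ otherwise. So
$\Res_\ell$ does not depend on $y$. It commutes with $\A$, because the
coefficient of $\lambda_y$ in $P^i(e_yy^{-1-i(p-1)})$ is $\pm\binom{pi}i=0$ for
$i>0$.

By Lemma~\ref{chi}(b), $\chi(P^l)y^{-l(p-1)}=(-1)^l$. Hence, in any localization
of $\Omega$ in which $y$ is invertible, Lemma~\ref{chi}(a) gives
\begin{equation}\label{eq:move}
f\equiv(-1)^lP^l(f)\,y^{-l(p-1)}\qquad\text{modulo hit elements.}
\end{equation}

\begin{lem}\label{T}
Let $f\in\Omega[y^{-1}]$ have degree $n-1$, where $n>0$. Suppose that
$\Res_\ell f$ is hit in $\Omega(\ell)$ for every line $\ell$ on which $y$ is
nonzero. Then $f$ is hit in $\Omega[y^{-1}]$.
\end{lem}

\begin{proof}
We show that every $\A$-linear functional
$\phi:\Omega[y^{-1}]\to\Sigma^{n-1}\Fp$ kills $f$. By \eqref{eq:move} with $l$
large, and by instability, $\phi$ vanishes on $\Omega$. Fix a line $\ell_0$ on
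which $y$ is nonzero, and put $M=\Omega(\ell_0)$. Then $\phi$ is a functional on
$M\otimes(\Omega_1[y^{-1}]/\Omega_1)$. The residue gives a perfect $\A$-linear
pairing between $\Omega_1[y^{-1}]/\Omega_1$ and $\Omega_1$. So $\phi$
corresponds to an $\A$-linear map $M\to\Sigma^n\Fp\otimes\Omega_1$.

Lannes' functor $T$ is left adjoint to $-\otimes\Omega_1$ on unstable modules.
One has $TM=\bigoplus_{v\in V/\ell_0}M$, and the $v$-th component
$\alpha_v:M\to M\otimes\Omega_1$ of the unit is induced by
$(v',a)\mapsto v'+av$; see \cite{Lannes} or \cite[Chapter 3]{Schwartz}. Our map
therefore has the form $\sum_v(\phi_v\otimes1)\alpha_v$, with $\A$-linear maps
$\phi_v:M\to\Sigma^n\Fp$.

The map $\alpha_v$ extends to the automorphism $\tilde\alpha_v$ of
$\Omega[y^{-1}]$ that fixes $y$ and $e_y$, and this automorphism comes from an
element of $GL(V)$. Thus $\phi=\sum_v\phi_v\Res_{\ell_0}\tilde\alpha_v$. Each
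$\Res_{\ell_0}\tilde\alpha_v$ equals $\tilde\alpha_v\Res_\ell$ for some line
$\ell$ on which $y$ is nonzero. Hence $\phi(f)=0$.
\end{proof}

Now let $\ell$ be the last coordinate axis, so that $\Omega(\ell)=\Omega_q$. Let
$Y$ be the set of linear forms that are nonzero on $\ell$, and let $\Omega_Y$ be
obtained from $\Omega$ by inverting $Y$.

\begin{lem}\label{local}
Let $y,y'\in Y$, and let $f\in\Omega[y^{-1}]$ and $f'\in\Omega[y'^{-1}]$ have
degree $n-1$, where $n>0$. If $\Res_\ell(f-f')$ is hit, then $f-f'$ is hit in
$\Omega_Y$.
\end{lem}

\begin{proof}
Write $f=f_0y^{-a}$ with $f_0\in\Omega$. The Cartan formula and the instability
of $f_0$ give $P^lf\in y^{l(p-1)-C}\Omega$, for a constant $C$ independent of
$l$. Given $z\in Y$, take $l$ large and put
\[
f_z=(-1)^lP^l(f)\,z^{-l(p-1)}\in\Omega[z^{-1}].
\]
By \eqref{eq:move}, $f-f_z$ is hit in $\Omega[y^{-1},z^{-1}]$. Let $\ell'$ be a
line on which $z$ is nonzero. If $y$ is also nonzero on $\ell'$, then
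$\Res_{\ell'}f_z\equiv\Res_{\ell'}f$ modulo hit elements. If $y$ vanishes on
$\ell'$, then $\Res_{\ell'}f_z$ has degree $n$ and is divisible by
$y^{l(p-1)-C}$, so it is zero.

Apply this replacement successively to all elements of $Y$, in a fixed order
ending with $z_0$. Every line other than $\ell$ lies in the kernel of some
element of $Y$. So we arrive at an element of $\Omega[z_0^{-1}]$ that is
congruent to $f$ in $\Omega_Y$ and has the following residues. Its residue along
$\ell$ is congruent to $\Res_\ell f$. Its residue along every other line on
which $z_0$ is nonzero is hit. Do the same for $f'$, and apply Lemma~\ref{T} to
the difference of the two results.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prod}]
Represent $z$ by a primitive homology class. Choose $f\in\Omega_q$ whose class
in $Q\Omega_q$ is invariant and which satisfies $\langle f,z\rangle\ne0$. Put
$x=x_{q+1}$, and let $G_\ell\subset GL(q+1)$ be the stabilizer of $\ell$. For
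$g\in G_\ell$, the element $g(f\lambda_x)=g(f)\lambda_{gx}$ has residue
$g(f)\equiv f$ along $\ell$. By Lemma~\ref{local}, $(g-1)(f\lambda_x)$ is hit in
$\Omega_Y$. Fix an expression of it as a hit element for each $g\in G_\ell$.
Only finitely many operations and denominators occur in these expressions.

Let $W=\prod_y(x+y)$, where $y$ runs over the linear forms that vanish on
$\ell$. Put $W_k=W^{(p-1)p^k}$. This polynomial is fixed by $G_\ell$, and
$|W_k|=N:=(p-1)p^{k+q}$. For large $k$, multiplication by $W_k$ clears the
denominators above and commutes with the operations above. So the class of
$f\lambda_xW_k$ in $Q\Omega$ is $G_\ell$-invariant. Therefore
\[
F=\sum_{g\in GL(q+1)/G_\ell}g(f\lambda_xW_k)
\]
represents a $GL(q+1)$-invariant class.

Up to sign, the value of $F$ on $z\times\bar h_{k+q}$ is
$\langle\Res_\ell(x^{-N}F),z\rangle$. Assume also that $p^k>n$. If
$g\notin G_\ell$, then some linear factor of $gW$ vanishes on $\ell$. The term
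$g(f\lambda_xW_k)$ is then divisible by the $((p-1)p^k-1)$-th power of that
factor, so it contributes zero for degree reasons. For the trivial coset,
$W_k\equiv x^N$ modulo the $p^k$-th powers of forms vanishing on $\ell$. This
term contributes $\langle f,z\rangle\ne0$. Hence $z\times\bar h_{k+q}\ne0$ in
the coinvariants, for all large $k$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
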